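\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Lam}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
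\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Scalar curvature and convergence for the spectral propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that lower bounds on scalar curvature are closed for the spectral propinquity among closed spin manifolds of a given dimension, with no assumption on topology, volume or other curvatures. We then characterize convergence to a smooth limit of the same dimension, for manifolds with scalar curvature bounded below and with uniform doubling and Poincar\'e constants: the Dirac spectral triples converge, up to the choice of a spin structure on the limit, if and only if volumes converge and distances converge along maps of nonzero degree. In particular, under a lower bound on scalar curvature, the spectral triple and the Dirac spectrum depend continuously on the metric for the $C^0$ topology, which is false without such a bound. Under a lower bound on Ricci curvature, they are continuous for the Gromov--Hausdorff distance at smooth noncollapsed limits.
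\end{abstract}

\maketitle
\tableofcontents

The \emph{spectral propinquity} \cite{L22,L24} compares metric spectral triples, and controls both their Connes distances and the eigenvalues of their Dirac operators. Its first examples are the triples $\T(M)$ of closed Riemannian spin manifolds \cite{Connes}. Following work with Farsi on analytic paths of metrics \cite{FL}, Latr\'emoli\`ere proved in \cite{L26} that, on a fixed manifold, $\T(M)$ depends continuously on the metric for the $C^1$ topology. This raises two questions. Does the spectral propinquity remember curvature? And which geometric convergence does it describe, when the manifold may change and no derivative of the metric is controlled? We answer both for smooth limits of the same dimension, in the presence of a lower bound on scalar curvature.

\medskip

Theorem (\ref{closed-thm}) states that if $\T(M_k)$ converges to $\T(M)$, and if $\scal_{M_k}\geq\kappa$ for all $k$, then $\scal_M\geq\kappa$. Nothing else is assumed about the $M_k$, except that they have the dimension of $M$. Gromov \cite{Gromov} proved that such bounds survive uniform convergence of metric tensors, and Bamler \cite{Bamler} gave a proof by Ricci flow. They do not survive uniform convergence of distance functions \cite{LT}. Mazurowski and Yao \cite{MY1} showed that they survive, in dimension three, along almost $1$-Lipschitz surjections with converging volumes; see also \cite{MY2} for convergence in measure. Our theorem shows that distances and the Dirac operator together suffice, in every dimension and with no hypothesis on volume.

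\medskip

Theorem (\ref{main-thm}) is the characterization. Suppose that the scalar curvatures of the $M_k$ are uniformly bounded below, and that the $M_k$ satisfy volume doubling and a Poincar\'e inequality with uniform constants. Then $\T(M_k)$ approaches the triples of $M$, for suitable spin structures on $M$, if and only if $\vol(M_k)\to\vol(M)$ and there are maps $M_k\to M$ of nonzero degree whose distortion tends to zero. The manifolds need not be diffeomorphic, and the existence of a spin structure on $M$ is part of the conclusion.

It follows that a lower bound on scalar curvature allows one to replace the $C^1$ topology in \cite{L26} by the $C^0$ topology (Corollary (\ref{c0-cor})). Without the bound this fails, by a computation of Downes, Levitin and Vassiliev \cite{DLV} (Remark (\ref{dlv-rmk})). It also follows that, under a lower Ricci bound, Gromov--Hausdorff convergence to a smooth manifold of the same dimension implies convergence of the Dirac spectrum, up to the spin structure (Corollary (\ref{ricci-cor})). For smooth noncollapsed limits, this is the spinorial counterpart of the theorem of Cheeger and Colding on the Laplacian \cite{CC3}. The earlier continuity theorems for Dirac operators closest to ours control first derivatives of the metric \cite{BG,Nowaczyk,BMR}, or bound the sectional curvature on both sides \cite{Lott}. We do not treat singular or collapsed limits.

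\medskip

The difficulty is that the Dirac operator contains the Levi-Civita connection, about which our hypotheses say nothing. We recover it in two steps. First, the index theorem gives almost harmonic sections for a Dirac operator with a linear potential centered at any point. The scalar curvature bound forces these sections to be close to a Gaussian times a spin frame, with an energy bound which does not deteriorate at small scales. These frames assemble into a spin structure on $M$ and an identification of spinor bundles of bounded energy. Second, the resulting limit connection is torsion-free, and so it is the Levi-Civita connection.

Dirac operators with potentials go back to Callias \cite{Callias} and Witten \cite{Witten}, and were applied to scalar curvature in \cite{CZ,WXY}. Producing small eigenvalues from an index is an idea of Vafa and Witten \cite{VW}. Our patching of frames is modeled on the geometric rigidity arguments of \cite{FJM}, and we use convergence in varying Hilbert spaces as in \cite{KS,Post}.

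\medskip

After a background section, we translate convergence for the spectral propinquity into operator theoretic terms. We then prove that scalar curvature bounds are closed. The last two sections construct the spin frames and establish the characterization and its corollaries.

\section{Background: The Spectral Propinquity}

\begin{notation}
We fix $n\geq2$. The symbols $M$, $M'$ and $M_k$ denote closed connected smooth Riemannian manifolds of dimension $n$, and objects attached to $M_k$ carry the index $k$. All $L^2$ norms refer to the probability measure $m=\vol/\vol(M)$. A spin structure includes an orientation. The letter $C$ denotes constants independent of $k$.

The \emph{distortion} of a map $F:M'\to M$ is
\[
\dis F=\sup_{y,z}|d(F(y),F(z))-d(y,z)|.
\]
If $F$ is Lipschitz and both manifolds are oriented, then $\Jac_F$ is its signed Jacobian, and $\e_F(y)$ is the distance from $dF(y)$ to the set of orientation preserving isometries $T_yM'\to T_{F(y)}M$. For a sequence $(F_k)$ we write $\Jac_k$ and $\e_k$.
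\end{notation}

Let $M$ be spin, with complex spinor bundle $\Sigma$, Clifford multiplication $c$ satisfying $c(X)^2=-|X|^2$, and Dirac operator $D$ with domain $H^1$ in $\HH=L^2(M,\Sigma)$. The complex volume element $\Gamma$ is the chirality operator if $n$ is even, and $\Gamma=1$ if $n$ is odd. We set $\T(M)=(C(M),\HH,D)$ and $\DN(\xi)=\|\xi\|+\|D\xi\|$. For a real Lipschitz function $f$ we have $[D,f]=c(df)$, and the norm of this operator is $\Lip(f)$. The Lichnerowicz formula \cite{LM} and Kato's inequality read
\begin{equation}\label{lich-eq}
\|D\psi\|^2=\int_M\Big(|\nabla\psi|^2+\frac{\scal}{4}|\psi|^2\Big)dm,\qquad \big|d|\psi|\big|\leq|\nabla\psi|.
\end{equation}

We recall the spectral propinquity in the form given in \cite[Section 1]{L26}. A \emph{tunnel} from $\T(M)$ to $\T(M')$ consists of the following data.
\begin{enumerate}
\item A quantum compact metric space $(\mathfrak D,\Ls)$, with a Leibniz seminorm, and *-epimorphisms $\pi,\pi'$ onto $C(M)$ and $C(M')$ for which the quotients of $\Ls$ are the Lipschitz seminorms.
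\item A second quantum compact metric space $(\mathfrak E,\mathsf S)$ with two characters, and a Hilbert $\mathfrak E$-module with a left action of $\mathfrak D$.
\item A densely defined norm $\TN$ on this module, dominating the module norm and with compact unit ball, such that for $d$ in the domain of $\Ls$,
\[
\TN(d\omega)\leq(\|d\|+\Ls(d))\TN(\omega),
\]
and such that the real and imaginary parts of $\inner{\omega}{\omega'}$ have $\mathsf S$-seminorm at most $2\TN(\omega)\TN(\omega')$.
\item Maps $\Pi,\Pi'$ from the module onto $\HH$ and $\HH'$, compatible with the actions and the inner products, for which the quotients of $\TN$ are $\DN$ and $\DN'$.
\end{enumerate}
The \emph{extent} is the least $\chi$ such that, for the Monge--Kantorovich metrics, every state of $\mathfrak D$ is within $\chi$ of a state of $C(M)$ and of a state of $C(M')$, and every state of $\mathfrak E$ is within $\chi$ of both characters. In particular,
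\begin{equation}\label{inner-eq}
|\inner{\Pi\omega}{\Pi\omega'}-\inner{\Pi'\omega}{\Pi'\omega'}|\leq4\chi\,\TN(\omega)\TN(\omega').
\end{equation}

\begin{definition}[\cite{L22,L24}]
The \emph{spectral propinquity} $\Lam(\T(M),\T(M'))$ is the infimum, truncated at $\sqrt2/2$, of the numbers $\varepsilon>0$ for which some tunnel of extent less than $\varepsilon$ has the following property. Every vector in either of the unit balls of $\DN$ and $\DN'$ is part of a pair $(\xi,\eta)$, with $\DN(\xi)\leq1$ and $\DN'(\eta)\leq1$, such that
\begin{equation}\label{sep-eq}
|\inner{\xi}{e^{itD}\Pi\omega}-\inner{\eta}{e^{itD'}\Pi'\omega}|\leq\varepsilon\,\TN(\omega)\qquad\text{for all $\omega$ and }0\leq t\leq1/\varepsilon.
\end{equation}
\end{definition}

This is a metric up to unitary equivalence \cite{L22}. Convergence implies that of the eigenvalues, with multiplicity, in each compact interval whose endpoints are outside the limit spectrum \cite[Theorem 2.2]{L26}.

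\medskip

Tunnels only see Lipschitz constants, so we will build our maps out of distance functions.

\begin{lemma}\label{coord-lemma}
There are finitely many distance functions $u^a=d(\cdot,q_a)$ on $M$, forming a map $u:M\to\R^N$, and a smooth Lipschitz map $\Xi$ from a neighborhood of $u(M)$ to $M$, such that $\Xi\circ u=\mathrm{id}$.
\end{lemma}

\begin{proof}
Near each point, $n$ suitable distance functions are smooth and form a chart. By compactness, some finite family contains such a chart near every point and separates points. Embed $M$ in a Euclidean space. Near each point of $u(M)$, the map $u^{-1}$ extends smoothly as a function of $n$ of the coordinates. Glue these extensions with a partition of unity, project to $M$, and shrink the neighborhood.
\end{proof}

We fix $u$ and $\Xi$ from now on.

\section{Convergence for the spectral propinquity in terms of operators}

Our first lemma is a sufficient condition for convergence. Its tunnel adapts the one in \cite[Lemma 2.3]{L26} to varying spaces.

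\begin{lemma}\label{tunnel-lemma}
Let $M$ and $M_k$ be spin, and let $F_k:M_k\to M$ be continuous surjections with $\dis F_k\to0$. Let $J_k:\HH\to\HH_k$ be contractions such that $J_kf=(f\circ F_k)J_k$ for all $f\in C(M)$. If $J_k^*J_k\to1$ strongly and
\[
\|(D_k+i)^{-1}-J_k(D+i)^{-1}J_k^*\|\to0,
\]
then $\T(M_k)$ converges to $\T(M)$.
\end{lemma}

\begin{proof}
We write $J=J_k$ and $F=F_k$. For $h\in C_0(\R)$ the operator $h(D)$ is compact, so $\|(1-J^*J)h(D)\|\to0$. Hence the functions $h$ with $\|h(D_k)-Jh(D)J^*\|\to0$ form a closed *-subalgebra of $C_0(\R)$. By the Stone--Weierstrass theorem it is all of $C_0(\R)$, and the convergence is uniform on compact sets of functions.

Fix $T>0$ and put $h_t(\lambda)=e^{it\lambda}/(\lambda+i)$. There are $\varepsilon_k>0$, tending to $0$, which bound $\dis F$ and, for $h=h_t$ with $0\leq t\leq T$, the norms of
\[
h(D_k)J-Jh(D),\quad J^*h(D_k)-h(D)J^*,\quad(1-J^*J)h(D),\quad(1-JJ^*)h(D_k).
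\]
Let $\delta=4\varepsilon_k$. On $C(M)\oplus C(M_k)$, on $\C^2$ and on $\HH\oplus\HH_k$, define
\begin{align*}
\Ls(a,b)&=\max\{\Lip(a),\Lip(b),\delta^{-1}\|a\circ F-b\|_\infty\},\qquad\mathsf S(z,w)=\delta^{-1}|z-w|,\\
\TN(\xi,\eta)&=\max\{\DN(\xi),\DN_k(\eta),\delta^{-1}\|J\xi-\eta\|,\delta^{-1}\|\xi-J^*\eta\|\}.
\end{align*}
The seminorm $\Ls$ is the Lipschitz seminorm of the metric on $M\sqcup M_k$ obtained by joining each $y$ to $F(y)$ by an edge of length $\delta$. As $\delta\geq\dis F$, this metric restricts to the given ones. As $F$ is onto, the extent is at most $\delta$. The unit ball of $\TN$ is compact, and the two Leibniz inequalities follow from
\begin{align*}
Ja\xi-b\eta&=(a\circ F)(J\xi-\eta)+(a\circ F-b)\eta,\\
a\xi-J^*b\eta&=a(\xi-J^*\eta)+J^*(a\circ F-b)\eta,\\
\inner{\xi}{\xi'}-\inner{\eta}{\eta'}&=\inner{\xi-J^*\eta}{\xi'}+\inner{\eta}{J\xi'-\eta'}.
\end{align*}

If $\DN(\xi)\leq1$, let $\eta_0=(D_k+i)^{-1}J(D+i)\xi$. Then $\|\eta_0-J\xi\|\leq\varepsilon_k$ and $\|\xi-J^*\eta_0\|\leq2\varepsilon_k$. Since $D_k\eta_0=JD\xi+i(J\xi-\eta_0)$, we also have $\DN_k(\eta_0)\leq1+2\varepsilon_k$. Thus $\eta=\eta_0/(1+2\varepsilon_k)$ satisfies $\TN(\xi,\eta)\leq1$. The same argument with $J^*$ lifts the unit ball of $\DN_k$. So the quotients of $\TN$ are the graph norms, and we have a tunnel.

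Finally, let $\TN(\xi,\eta)\leq1$ and $\TN(\xi',\eta')\leq1$. Applying our estimates for $h_0$ and $h_t$ to the vector $(D+i)\xi'$ gives $\|e^{itD_k}J\xi'-Je^{itD}\xi'\|\leq2\varepsilon_k$. Therefore
\[
|\inner{\xi}{e^{itD}\xi'}-\inner{\eta}{e^{itD_k}\eta'}|\leq2\delta+2\varepsilon_k\qquad(0\leq t\leq T).
\]
As $T$ is arbitrary, the lemma follows.
\end{proof}

Conversely, suppose that $\T(M_k)$ converges to $\T(M)$. Choose tunnels from $\T(M)$ to $\T(M_k)$ for which the extents $\chi_k$ and the numbers $\varepsilon$ in \eqref{sep-eq} tend to $0$. A \emph{lift} of $\eta\in\dom D$ is a sequence $\eta_k=\Pi'\omega_k$, where $\Pi\omega_k=\eta$ and $\TN(\omega_k)$ is bounded. By \eqref{inner-eq}, inner products of lifts converge to the inner products of the lifted vectors.

We write $\xi_k\wto\xi$ if $(\xi_k)$ is bounded and $\inner{\xi_k}{\eta_k}\to\inner{\xi}{\eta}$ for all lifts. We write $\xi_k\to\xi$ if, in addition, $\|\xi_k\|\to\|\xi\|$. These notions obey the usual rules for weak and strong convergence \cite{KS}, as one sees by approximating with lifts. A bounded sequence of operators $A_k$ \emph{converges} to $A$ if $A_k\xi_k\to A\xi$ whenever $\xi_k\to\xi$. It suffices to test one sequence for each $\xi$ in a dense set. Sums and products of convergent sequences of operators converge.

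\begin{lemma}\label{extract-lemma}
If $\T(M_k)$ converges to $\T(M)$, then there are maps $u_k:M_k\to\R^N$ with $\Lip(u_k^a)\leq1+1/k$ such that $F_k=\Xi\circ u_k$ is defined for large $k$, with $\dis F_k\to0$ and $\|u_k-u\circ F_k\|_\infty\to0$. Moreover:
\begin{enumerate}
\item a sequence with bounded graph norms has a subsequence converging strongly to an element of $\dom D$;
\item multiplication by $f\circ F_k$ converges to multiplication by $f$, for all $f\in C(M)$;
\item for each $\xi\in\dom D$ there are $\xi_k\in\dom D_k$ with $\xi_k\to\xi$ and $D_k\xi_k\to D\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a real Lipschitz function $f$ on $M$, choose a self-adjoint $d_k$ in the $k$-th tunnel with $\pi(d_k)=f$ and $\Ls(d_k)\leq\Lip(f)+1/k$. Put $f_k=\pi'(d_k)$. By definition of the extent, $\|d_k\|\leq\|f\|_\infty+\chi_k\Ls(d_k)$. Taking $f=u^a$ defines $u_k^a$.

Let $y\in M_k$. Some probability measure $\nu$ on $M$ is within $\chi_k$ of the point mass at $y$. Testing on the elements $d_k$ which define $u_k$, and on their squares, gives $\int|u-u_k(y)|^2d\nu\leq C\chi_k$. So $F_k(y)$ is defined for large $k$, and $\int d(\cdot,F_k(y))\,d\nu\leq C\sqrt{\chi_k}$. The point masses at $y$ and at $F_k(y)$ are therefore within $C\sqrt{\chi_k}$ of each other in the state space of the tunnel. Both manifolds embed isometrically in this state space, so $\dis F_k\to0$. Also $\|f_k-f\circ F_k\|_\infty\to0$ for each real Lipschitz $f$.

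By the Leibniz inequality for $\TN$, if $(\eta_k)$ lifts $\eta$ then $(f_k\eta_k)$ lifts $f\eta$. This proves (2), by density. For (1), write $\xi_k=\Pi'\omega_k$ with $\TN(\omega_k)$ bounded. A subsequence of $(\Pi\omega_k)$ converges in $\HH$ to some $\xi\in\dom D$, and then $\xi_k\to\xi$ by \eqref{inner-eq}.

For (3), let $\DN(\zeta)\leq1$ and let $\zeta_k$ be paired with $\zeta$ as in \eqref{sep-eq}. Then $e^{-itD_k}\zeta_k\wto e^{-itD}\zeta$ for each $t\geq0$, and the convergence is strong by (1). So the operators $e^{-itD_k}$ converge to $e^{-itD}$. The formula $(D-i)^{-1}=i\int_0^\infty e^{-t}e^{-itD}dt$, dominated convergence and (1) show that $(D_k-i)^{-1}$ converges to $(D-i)^{-1}$. Apply these resolvents to a lift-approximated sequence converging strongly to $(D-i)\xi$.
\end{proof}

\section{Lower bounds on scalar curvature are closed}

The maps $F_k$ of Lemma (\ref{extract-lemma}) are uniformly Lipschitz. We show that they are almost isometries wherever convergent spinors are located. They may behave badly elsewhere.

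\begin{lemma}\label{clifford-lemma}
In the setting of Lemma (\ref{extract-lemma}), after passing to a subsequence and possibly reversing the orientation of $M$ used to define $\e_k$ and $\Jac_k$, we have
\[
\int_{M_k}\e_k^2\,|\xi_k|^2\,dm_k\to0\qquad\text{whenever }\xi_k\to\xi.
\]
\end{lemma}

\begin{proof}
Let $\xi_k\to\xi$ be as in Lemma (\ref{extract-lemma})(3). Then $u_k^a\xi_k\to u^a\xi$ with bounded graph norms. Testing against other sequences given by (3), we get $D_k(u_k^a\xi_k)\wto D(u^a\xi)$. Hence
\[
c(du_k^a)\xi_k=D_k(u_k^a\xi_k)-u_k^aD_k\xi_k\wto c(du^a)\xi.
\]
Since $|du^a|=1$ almost everywhere and $|du_k^a|\leq1+1/k$, we have
\[
\limsup\|c(du_k^a)\xi_k\|\leq\|\xi\|=\|c(du^a)\xi\|.
\]
The convergence is thus strong, and $c(du_k^a)$ converges to $c(du^a)$. By the chain rule, $c(F_k^*\theta)$ converges to $c(\theta)$ for every continuous $1$-form $\theta$. Taking anticommutators, and antisymmetrized products of $n$ factors, we obtain the convergence of operators
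\begin{equation}\label{gram-eq}
\inner{F_k^*\theta}{F_k^*\theta'}\to\inner{\theta}{\theta'},\qquad\Jac_k\Gamma_k\to\Gamma.
\end{equation}

If $n$ is odd, this says that $\Jac_k\to1$. Let $n$ be even. The operators $\Gamma_k$ preserve graph norms. By Lemma (\ref{extract-lemma})(1) and a diagonal argument, a subsequence converges to a unitary involution $\Gamma_\infty$ which preserves $\dom D$. It commutes with $C(M)$ and anticommutes with each $c(\theta)$. As the spinor representation is irreducible, $\Gamma\Gamma_\infty$ is multiplication by a measurable function with values $\pm1$. This multiplication preserves $H^1$, so the function is in $H^1$, hence constant. Therefore $\Jac_k=(\Jac_k\Gamma_k)\Gamma_k$ converges to $\pm1$, and we choose the orientation for which the limit is $1$.

Take finitely many $1$-forms $\theta_i$ spanning every cotangent space, and put
\[
E_k=|\Jac_k-1|+\sum_{i,j}\big|\inner{F_k^*\theta_i}{F_k^*\theta_j}-\inner{\theta_i}{\theta_j}\circ F_k\big|.
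\]
We have shown that $\|E_k\xi_k\|\to0$ whenever $\xi_k\to\xi$. The differentials $dF_k$ are bounded, and $E_k$ vanishes only where $dF_k$ is an orientation preserving isometry. By compactness, for each $\delta>0$ there is $C_\delta$ with $\e_k\leq\delta+C_\delta E_k$. The lemma follows.
\end{proof}

\begin{theorem}\label{closed-thm}
Let $M_k$ and $M$ be closed connected spin manifolds of the same dimension, such that $\T(M_k)$ converges to $\T(M)$ for the spectral propinquity. If $\scal_{M_k}\geq\kappa$ for all $k$, then $\scal_M\geq\kappa$.
\end{theorem}

\begin{proof}
We use the maps and the subsequence of Lemma (\ref{clifford-lemma}). Let $X$ be a smooth vector field on $M$. Define a bounded vector field $X_k$ on $M_k$ by $\iota_{X_k}\vol_k=F_k^*(\iota_X\vol)$. Pullback by a Lipschitz map commutes with $d$, so
\[
\dv X_k=((\dv X)\circ F_k)\Jac_k,\qquad|X_k|\leq|X|\circ F_k+C\e_k.
\]
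For $\rho\in H^1(M_k)$, expanding $\int|d\rho+\rho X_k|^2\geq0$ gives $\int|d\rho|^2\geq\int(\dv X_k-|X_k|^2)\rho^2$.

Let $\psi$ be a smooth spinor on $M$, and choose $\psi_k\to\psi$ with $D_k\psi_k\to D\psi$. By \eqref{lich-eq},
\[
\|D_k\psi_k\|^2\geq\int_{M_k}\Big(\dv X_k-|X_k|^2+\frac\kappa4\Big)|\psi_k|^2dm_k.
\]
Lemmas (\ref{extract-lemma})(2) and (\ref{clifford-lemma}) allow us to pass to the limit:
\begin{equation}\label{limit-eq}
\|D\psi\|^2\geq\int_M\Big(\dv X-|X|^2+\frac\kappa4\Big)|\psi|^2dm.
\end{equation}

Suppose that $\scal_M(p)<\kappa$. Choose a smooth spinor $\sigma$ near $p$ with $|\sigma|=1$ and $\nabla\sigma(p)=0$. Let $\rho\neq0$ be a smooth real function supported in a ball on which $|\nabla\sigma|^2+\scal/4<\kappa/4$. For $\psi=\rho\sigma$, Equation \eqref{lich-eq} gives
\[
\|D\psi\|^2<\int_M\Big(|d\rho|^2+\frac\kappa4\rho^2\Big)dm.
\]
On the other hand, for $X=-\rho\nabla\rho/(\rho^2+\varepsilon)$,
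\[
\int_M(\dv X-|X|^2)\rho^2dm=\int_M\Big(\frac{2\rho^2}{\rho^2+\varepsilon}-\frac{\rho^4}{(\rho^2+\varepsilon)^2}\Big)|d\rho|^2dm,
\]
which tends to $\int|d\rho|^2dm$ as $\varepsilon\to0$. This contradicts \eqref{limit-eq}.
\end{proof}

\section{Spin frames from a lower bound on scalar curvature}

We now go from geometry to spectral triples. The following standard condition gives compactness for scalar functions.

\begin{definition}
The sequence $(M_k)$ is \emph{uniformly PI} if there is $C_0\geq1$ such that, for all $k$, all balls $B=B(y,r)$ in $M_k$ and all $v\in H^1(M_k)$,
\[
m_k(B(y,2r))\leq C_0\,m_k(B),\qquad\int_B|v-v_B|^2dm_k\leq C_0r^2\int_{B(y,C_0r)}|dv|^2dm_k,
\]
where $v_B$ is the mean of $v$ over $B$.
\end{definition}

Let $F_k:M_k\to M$ be continuous maps such that $F_{k\#}m_k$ converges weakly to a measure $\mu$. Let $\mathscr V$ be a Euclidean or Hermitian bundle over $M$. For sections $a_k$ of $F_k^*\mathscr V$, we write $a_k\wto a\in L^2(\mu)$ if $(a_k)$ is bounded in $L^2$ and $\int\inner{a_k}{\varphi\circ F_k}dm_k\to\int\inner{a}{\varphi}d\mu$ for all continuous sections $\varphi$. We write $a_k\to a$ if the norms converge as well. Equivalently, $\|a_k-\varphi\circ F_k\|\to\|a-\varphi\|$ for all such $\varphi$. Weak compactness and products of weakly and strongly convergent sequences behave as in a fixed $L^2$ space. If $a_k\to a$, then the functions $|a_k|^2$ are uniformly integrable, by approximation with bounded sections.

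\begin{lemma}\label{rellich-lemma}
Suppose moreover that $(M_k)$ is uniformly PI, that $\dis F_k\to0$, and that every ball of $M$ meets $F_k(M_k)$ for large $k$. Then every sequence of functions $v_k$ bounded in $H^1(M_k)$ has a strongly convergent subsequence.
\end{lemma}

\begin{proof}
Fix $r>0$. Take a maximal $r$-separated set $\{p_j\}$ in $M$, and a partition of unity $\varphi_j$ subordinate to the balls $B(p_j,2r)$. Choose $y_{j,k}$ with $F_k(y_{j,k})\to p_j$, and let $a_{j,k}$ be the mean of $v_k$ over $B(y_{j,k},3r)$. By doubling, these means are bounded in $k$, and the enlarged balls have bounded overlap. The Poincar\'e inequality gives, for large $k$,
\[
\Big\|v_k-\sum_ja_{j,k}\,\varphi_j\circ F_k\Big\|\leq Cr\|dv_k\|,
\]
with $C$ independent of $r$. Conclude by a diagonal argument as $r\to0$.
\end{proof}

We assume the following for the rest of this section.

\begin{hypothesis}\label{hyp}
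The manifolds $M_k$ are spin and uniformly PI, and $\scal_{M_k}\geq-K$. The manifold $M$ is oriented. The maps $F_k:M_k\to M$ are uniformly Lipschitz, with $\dis F_k\to0$ and $\int\e_k^2\,dm_k\to0$.
\end{hypothesis}

By mollification we may take the $F_k$ smooth. The degree formula says that
\begin{equation}\label{degree-eq}
F_{k\#}(\Jac_km_k)=\lambda_km,\qquad\lambda_k=\deg(F_k)\frac{\vol(M)}{\vol(M_k)}.
\end{equation}
Since $\Jac_k\to1$ in $L^1$, we have $\lambda_k\to1$. So $\deg F_k\geq1$ for large $k$, and $F_{k\#}m_k\to m$ in total variation. In particular Lemma (\ref{rellich-lemma}) applies, with $\mu=m$.

Choose measurably an orientation preserving isometry $I_k(y)$ nearest to $dF_k(y)$. We use $I_k$ to identify $TM_k$ with $F_k^*TM$. Then $F_k^*\alpha\to\alpha$, with a uniform bound, for every smooth form $\alpha$ on $M$. Let $\mathscr V$ carry a metric connection, and let $a_k$ be forms of class $H^1$ with values in $F_k^*\mathscr V$. Then
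\begin{equation}\label{closed-eq}
a_k\wto a\ \text{ and }\ d^\nabla a_k\wto b\quad\Longrightarrow\quad d^\nabla a=b.
\end{equation}
Indeed, apply Stokes' theorem to $\inner{a_k\wedge F_k^*\alpha}{1}$, the scalar $(n-1)$-form obtained by pairing $a_k$ with the pullback of a smooth $\mathscr V$-valued form $\alpha$, divide by $\vol(M_k)$, and pass to the limit. For functions, \eqref{closed-eq} shows that the limit in Lemma (\ref{rellich-lemma}) is in $H^1(M)$, and that $dv_k\wto dv$.

\medskip

It is convenient to use real spinors \cite{LM}. Let $P_k$ be the bundle of spin frames of $M_k$. Let $\Sp_k=P_k\times_{\mathrm{Spin}(n)}\Cl_n$, where the group acts by left multiplication. This graded Euclidean bundle carries a left Clifford action $c$, a parallel right action of $\Cl_n$, and a Dirac operator $\mathcal D_k$ satisfying \eqref{lich-eq}. We view $P_k$ as a set of unit even elements of $\Sp_k$, by $s\mapsto[s,1]$. For $z\in\R^n$ and homogeneous $\psi$, put
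\[
\hat c(z)\psi=(-1)^{\deg\psi}\psi z.
\]
The operator $\hat c(z)$ is symmetric, has square $|z|^2$, and anticommutes with $c$.

Fix $r_0$ much smaller than the convexity radius of $M$. For $p\in M$, take oriented normal coordinates on $B(p,2r_0)$, and let $\mathbf b_p$ be the associated radially parallel orthonormal frame. Write $x$ for these coordinates, and also for their composition with $F_k$. For $t>0$, consider on $F_k^{-1}(B(p,r_0))$ the operator
\[
B=\mathcal D_k+t\,\hat c(x).
\]
If $b_1,\ldots,b_n$ is the standard basis of $\R^n$, then
\begin{equation}\label{square-eq}
B^2=\mathcal D_k^2+t^2|x|^2+t\mathcal A,\qquad\mathcal A=\sum_ac(dx^a)\hat c(b_a).
\end{equation}

At each point of this set, let $\pm s_p\in P_k$ be the two lifts of the frame $I_k^{-1}\mathbf b_p$. Let $Q$ be the orthogonal projection onto the complement of $\R s_p$. In $\Cl_n$, the operator $\psi\mapsto\sum_a(-1)^{\deg\psi}b_a\psi b_a$ multiplies a monomial of degree $j$ by $2j-n$. On $M$, the coframe dual to $\mathbf b_p$ equals $dx+O(|x|^2)$. Hence
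\begin{equation}\label{number-eq}
\mathcal A\geq-n+2Q-C|x|^2-C\e_k.
\end{equation}
Until Lemma (\ref{global-lemma}), all constants are also independent of $p$ and $t$.

\begin{lemma}\label{index-lemma}
There is $t_0$ such that, for all $t\geq t_0$, all $p$ and all $k$, there is a real vector space $V_k(p,t)$ of dimension at least $\deg F_k$, consisting of smooth sections of $\Sp_k$ compactly supported in $F_k^{-1}(B(p,r_0))$, on which $\|B\psi\|\leq\|\psi\|$.
\end{lemma}

\begin{proof}
Let $n$ be even. Then $\Sp_k\otimes\C=\Sigma_k\otimes\Sigma_0^*$, where $\Sigma_0$ is the model spinor space. Moreover $\hat c(z)=\Gamma_k\otimes\bar c(z)$, where the $\bar c(z)$ are odd Hermitian Clifford generators.

Extend the trivial graded bundle $\Sigma_0^*$ over $B(p,r_0)$ to a graded Hermitian bundle $\mathscr E$ over $M$, with a connection. We do so by identifying its two halves through $\bar c(x/|x|)$ and extending them trivially outside $B(p,2r_0)$. Then $\bar c(x)$ extends to an odd Hermitian endomorphism $\sigma$ of $\mathscr E$, invertible except at $p$. These data can be chosen with bounds independent of $p$. The class $[\mathscr E^+]-[\mathscr E^-]$ is the Bott element at $p$, whose Chern character is a generator of $H^n(M;\mathbb Z)$. By the Atiyah--Singer theorem, the odd operator
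\[
\widetilde B=D_k^{F_k^*\mathscr E}+t\,\Gamma_k\otimes F_k^*\sigma
\]
has index $\pm\deg F_k$. So its kernel has dimension at least $\deg F_k$.

If $\widetilde B\psi=0$, then squaring $\widetilde B$ gives $t^2\|\sigma\psi\|^2\leq Ct\|\psi\|^2$. The squared norm of $\psi$ outside $F_k^{-1}(B(p,r_0/2))$ is thus at most $Ct^{-1}\|\psi\|^2$. Let $\varphi$ be the pullback of a cutoff which equals $1$ on $B(p,r_0/2)$ and is supported in $B(p,r_0)$. For large $t$ we have $\|\varphi\psi\|\geq\|\psi\|/2$, and
\[
\|B(\varphi\psi)\|=\|c(d\varphi)\psi\|\leq\|\varphi\psi\|.
\]
This gives a complex space of the required dimension. Since $B$ is real, the min-max principle gives a real one.

If $n$ is odd, apply the even case to $F_k\times\mathrm{id}:M_k\times S^1\to M\times S^1$. The operator is then the sum of two anticommuting operators, namely $B$ and its analogue $B_1$ on the line. The oscillator $B_1^2$ has a one dimensional kernel, with projection $R$, and $B_1^2\geq2t(1-R)$. So, on the space given by the even case,
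\[
\|BR\psi\|^2+2t\|(1-R)\psi\|^2\leq\|R\psi\|^2+\|(1-R)\psi\|^2.
\]
If $2t>1$, then $R$ is injective on this space, and its image is the space we need.
\end{proof}

Put $r=t^{-1/2}$. Let $G$ be the positive multiple of $e^{-t|x|^2/2}$ for which $\int_{B(p,r_0)}G^2dm=1$. We also write $G$ for $G\circ F_k$. For a function $w$ on $M_k$, we abbreviate
\[
[w]_{p,j}=r^{-n}\int_{F_k^{-1}(B(p,jr))}w\,dm_k.
\]
The next estimate is the heart of the proof. What matters is that $C$ does not depend on $r$.

\begin{lemma}\label{local-lemma}
Let $r$ be small. If $\psi_k\in V_k(p,t)$ are unit vectors and $\tau_k=\psi_k/G$, then
\begin{equation}\label{local-eq}
\limsup_{k\to\infty}\big[\,|\nabla\tau_k|^2+r^{-2}\dist(\tau_k,\{\pm s_p\})^2\,\big]_{p,10}\leq C.
\end{equation}
\end{lemma}

\begin{proof}
We may pass to subsequences freely. By \eqref{square-eq}, \eqref{lich-eq} and the scalar curvature bound,
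\begin{equation}\label{energy-eq}
\int\big(|\nabla\psi_k|^2+t^2|x|^2|\psi_k|^2+t\inner{\mathcal A\psi_k}{\psi_k}\big)dm_k\leq1+\frac K4.
\end{equation}
As $\mathcal A$ is bounded, we get $t\int|x|^2|\psi_k|^2dm_k\leq C$. Also, for our fixed $t$, the functions $\rho_k=|\psi_k|$ are bounded in $H^1$. So we may assume that $\rho_k\to\rho$ and $d\rho_k\wto d\rho$. By uniform integrability, $\int\e_k\rho_k^2\,dm_k\to0$. Now \eqref{number-eq} and \eqref{energy-eq} yield
\begin{equation}\label{energy2-eq}
\limsup_{k\to\infty}\int\big(|\nabla\psi_k|^2+t^2|x|^2\rho_k^2-nt\rho_k^2+2t|Q\psi_k|^2\big)dm_k\leq C.
\end{equation}

Let $h=|x|^2/2$ on $M$ and $h_k=h\circ F_k$. We have $|dh|=|x|$ and $\dv\nabla h=n+O(|x|^2)$. Moreover,
\[
G^2|\nabla\tau_k|^2=|\nabla\psi_k|^2+t^2|dh_k|^2\rho_k^2+2t\rho_k\inner{dh_k}{d\rho_k}.
\]
Since $\rho_k\,dh_k\to\rho\,dh$, the integral of the second term on the right tends to $t^2\int|x|^2\rho^2dm$. The integral of the third term tends to
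\[
-t\int(\dv\nabla h)\rho^2dm=-nt+O\Big(t\int|x|^2\rho^2dm\Big)=-nt+O(1).
\]
Comparing with \eqref{energy2-eq}, we conclude that
\begin{equation}\label{ground-eq}
\limsup_{k\to\infty}\int G^2\big(|\nabla\tau_k|^2+2t|Q\tau_k|^2\big)dm_k\leq C.
\end{equation}

The limit $w=\rho/G\geq0$ of $|\tau_k|$ satisfies $\int G^2w^2dm=1$, and $\int G^2|dw|^2dm\leq C$ by Kato's inequality. On a Euclidean ball, the weight $e^{-t|x|^2}$ has Poincar\'e constant at most $1/(2t)$. So the variance of $w$ for the probability measure $G^2m$ on $B(p,r_0)$ is at most $C/t$, and therefore
\[
\int_{B(p,r_0)}G^2(w-1)^2dm\leq Cr^2.
\]
Finally, $G^2\geq r^{-n}/C$ on $B(p,11r)$, and $\dist(\tau,\{\pm s_p\})\leq2|Q\tau|+\big||\tau|-1\big|$. Together with \eqref{ground-eq}, this proves \eqref{local-eq}.
\end{proof}

We call \emph{truncation} the operation of taking the even part of a section and retracting it radially to the unit ball. It is $1$-Lipschitz, fixes $\pm s_p$, and does not increase $|\nabla\tau|$. So it preserves \eqref{local-eq}, and it moves $\tau$ by at most $2\dist(\tau,\{\pm s_p\})$.

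\begin{lemma}\label{sign-lemma}
Let $r$ be small and $d(p,q)\leq2r$. Write $\mathbf b_q=\mathbf b_pa$, with $a$ a map to $SO(n)$. Let $\tau_k$ and $\tau_k'$ satisfy \eqref{local-eq} at $p$ and $q$ respectively. Then, along a subsequence, one of the two lifts $\tilde a$ of $a$ to $\mathrm{Spin}(n)$ satisfies
\begin{equation}\label{sign-eq}
\limsup_{k\to\infty}\big[\,|\tau_k\tilde a-\tau_k'|^2\,\big]_{p,5}\leq Cr^2.
\end{equation}
\end{lemma}

\begin{proof}
We may truncate both sections. For either lift, $|d\tilde a|\leq C$ and $s_p\tilde a=\pm s_q$. So the functions $v_k=\inner{\tau_k\tilde a}{\tau_k'}$ satisfy
\[
\limsup_{k\to\infty}\big[\,|dv_k|^2+r^{-2}\dist(v_k,\{\pm1\})^2\,\big]_{p,8}\leq C.
\]
After multiplication by a cutoff, Lemma (\ref{rellich-lemma}) and \eqref{closed-eq} give a limit $v\in H^1(B(p,6r))$ with the same bound. By the Poincar\'e inequality on this ball of $M$, the function $v$ is within $Cr$ of a constant in quadratic mean. This constant is within $Cr$ of $1$ or $-1$, and we choose the lift for which it is close to $1$. Now use the pointwise inequality
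\[
|\tau_k\tilde a-\tau_k'|\leq C\big(\dist(\tau_k,\{\pm s_p\})+\dist(\tau_k',\{\pm s_q\})+|v_k-1|\big).\qedhere
\]
\end{proof}

Suppose that $M$ has a spin structure, with real spinor bundle $\Sp$. Let $\mathscr F_k$ be the bundle of even homomorphisms $F_k^*\Sp\to\Sp_k$ which commute with the right action of $\Cl_n$. In spin frames, these are the left multiplications by elements of $\Cl_n^0$, and we use the Euclidean norm of $\Cl_n^0$. They also map $F_k^*\Sigma$ to $\Sigma_k$. At each point, $I_k^{-1}$ lifts to two opposite elements $\pm\beta_k$ of $\mathscr F_k$. They are unitary and intertwine the Clifford actions.

\begin{lemma}\label{global-lemma}
We have $\deg F_k=1$ for large $k$. Moreover, there are a spin structure on $M$ and, along a subsequence, $H^1$ sections $T_k$ of $\mathscr F_k$ such that
\[
|T_k|\leq1,\qquad\|\nabla T_k\|\leq C,\qquad\|\dist(T_k,\{\pm\beta_k\})\|\to0.
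\]
\end{lemma}

\begin{proof}
Suppose that $\deg F_k\geq2$ along a subsequence, and fix $p$ and a small $r$. Choose orthonormal vectors $\psi_k,\psi_k'$ in $V_k(p,t)$. By Lemma (\ref{sign-lemma}) with $q=p$, one of the sections $(\psi_k\pm\psi_k')/(\sqrt2\,G)$ has quadratic mean $O(r)$ over the preimage of $B(p,5r)$. But $(\psi_k\pm\psi_k')/\sqrt2$ is a unit vector of $V_k(p,t)$, so this contradicts \eqref{local-eq} if $r$ is small.

Now fix a small $r$ and a maximal $r/2$-separated subset of $M$. Take a partition of unity $\varphi_p$, indexed by this set and subordinate to the balls $B(p,r)$, with $|d\varphi_p|\leq C/r$. These balls have bounded overlap. For each $p$ choose truncated sections $\tau_{p,k}$ satisfying \eqref{local-eq}. Along a subsequence, Lemma (\ref{sign-lemma}) selects a lift $\tilde a_{pq}$ for each pair of intersecting balls.

If three balls intersect, then $\tilde a_{pq}\tilde a_{qq'}=\pm\tilde a_{pq'}$, with a constant sign. If the sign were negative, \eqref{sign-eq} and the triangle inequality would show that $\tau_{p,k}$ has quadratic mean $O(r)$ over the preimage of $B(p,r)$. This contradicts \eqref{local-eq}. So the $\tilde a_{pq}$ form a cocycle. They define a spin structure on $M$, with local spin frames $\tilde{\mathbf b}_p$ over $\mathbf b_p$ such that $\tilde{\mathbf b}_q=\tilde{\mathbf b}_p\tilde a_{pq}$.

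Let $T_{p,k}$ be the local section of $\mathscr F_k$ which sends $\tilde{\mathbf b}_p$ to $\tau_{p,k}$. Then
\[
|T_{p,k}-T_{q,k}|=|\tau_{p,k}\tilde a_{pq}-\tau_{q,k}|,\qquad|\nabla T_{p,k}|\leq|\nabla\tau_{p,k}|+C.
\]
Put $T_k=\sum_p(\varphi_p\circ F_k)T_{p,k}$. Over the ball $B(q,r)$,
\[
\nabla T_k=\sum_p(\varphi_p\circ F_k)\nabla T_{p,k}+\sum_pd(\varphi_p\circ F_k)\otimes(T_{p,k}-T_{q,k}).
\]
Summing \eqref{local-eq} and \eqref{sign-eq} over the $O(r^{-n})$ balls gives
\[
\limsup_{k\to\infty}\int\big(|\nabla T_k|^2+r^{-2}\dist(T_k,\{\pm\beta_k\})^2\big)dm_k\leq C,
\]
with $C$ independent of $r$. There are finitely many spin structures on $M$ up to isomorphism, so one of them occurs for a sequence of radii tending to $0$. A diagonal argument finishes the proof.
\end{proof}

We choose the sign of $\beta_k$ measurably so that $\|T_k-\beta_k\|\to0$. A bound on $\nabla T_k$ would a priori allow a nontrivial weak limit, which would add a potential to the limit Dirac operator. We now rule this out.

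\begin{lemma}\label{torsion-lemma}
We have $\beta_k^*\nabla T_k\wto0$.
\end{lemma}

\begin{proof}
Let $A$ be the weak limit of a subsequence. It is a square integrable $1$-form on $M$ with values in the real bundle $\Cl^0(TM)$. Since $T_k-\beta_k$ is uniformly bounded and tends to $0$ in $L^2$, we may replace $T_k$ by $\beta_k$, in weak limits, wherever it multiplies $\nabla T_k$. From $T_k^*T_k\to1$ and \eqref{closed-eq} we get $A+A^*=0$.

Consider the $1$-forms $\Theta_k(X)=T_k^*c(X)T_k$ on $M_k$, with values in $F_k^*\Cl(TM)$. They converge to $\Theta(X)=c(X)$. Clifford multiplication is parallel and the Levi-Civita connections are torsion-free. So $d^\nabla\Theta=0$, and
\[
d^\nabla\Theta_k(X,Y)=(\nabla_XT_k)^*c(Y)T_k+T_k^*c(Y)\nabla_XT_k-(X\leftrightarrow Y).
\]
Passing to the limit with \eqref{closed-eq}, we obtain
\[
[c(Y),A(X)]=[c(X),A(Y)].
\]
Identify the Clifford algebra with the exterior algebra. On even elements, $[c(Y),\cdot\,]$ is $-2$ times the contraction with $Y$. So if $A_j$ is the component of $A$ of degree $j\geq2$, then $A_j(X)(Y,Z,\ldots)$ is symmetric in $X,Y$ and antisymmetric in $Y,Z$. Such a tensor is zero. The component of degree $0$ is a real scalar, so it vanishes because $A+A^*=0$.
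\end{proof}

\begin{theorem}\label{frame-thm}
Under Hypothesis (\ref{hyp}), we have $\deg F_k=1$ for large $k$, and $\vol(M_k)\to\vol(M)$. Moreover, $M$ has a spin structure for which a subsequence of $\T(M_k)$ converges to $\T(M)$.
\end{theorem}

\begin{proof}
The first sentence follows from Lemma (\ref{global-lemma}) and \eqref{degree-eq}. For the second, we use the spin structure and the subsequence of Lemma (\ref{global-lemma}). We identify $\Sigma_k$ with $F_k^*\Sigma$ through $\beta_k$, so that convergence of spinors makes sense.

First, let $(\psi_k)$ have bounded graph norms. By \eqref{lich-eq}, $\|\nabla\psi_k\|$ is bounded. By Lemma (\ref{rellich-lemma}), the functions $|\psi_k|^2$ are uniformly integrable. Let $\psi_k^R$ be the radial retraction of $\psi_k$ to the ball of radius $R$. For fixed $R$, the sections $T_k^*\psi_k^R$ are bounded in $H^1$. They have a strongly convergent subsequence, by Lemma (\ref{rellich-lemma}) applied to components in an embedding of $\Sigma$ into a trivial bundle. Since
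\[
\|\beta_k^*\psi_k-T_k^*\psi_k^R\|\leq\|\psi_k-\psi_k^R\|+CR\|T_k-\beta_k\|,
\]
the sequence $(\psi_k)$ also has a strongly convergent subsequence.

Next, let $\varphi$ be a smooth spinor on $M$ and put $\varphi_k=T_k(\varphi\circ F_k)$. Then $\varphi_k\to\varphi$. In an orthonormal frame $(X_i)$ of $M_k$,
\[
D_k\varphi_k=\sum_ic(X_i)(\nabla_{X_i}T_k)(\varphi\circ F_k)+\sum_ic(X_i)T_k\nabla_{dF_k(X_i)}\varphi.
\]
The first sum tends weakly to $0$ by Lemma (\ref{torsion-lemma}), and the second tends to $D\varphi$. Now let $\xi_k\wto\xi$ and $\psi_k=(D_k+i)^{-1}\xi_k$. If $\psi$ is the strong limit of a subsequence of $(\psi_k)$, then
\[
\inner{\xi}{\varphi}=\lim\inner{\xi_k}{\varphi_k}=\lim\inner{\psi_k}{(D_k-i)\varphi_k}=\inner{\psi}{(D-i)\varphi}.
\]
Smooth spinors form a core for $D$, so $\psi=(D+i)^{-1}\xi$. We have proved that
\begin{equation}\label{compact-eq}
\xi_k\wto\xi\quad\Longrightarrow\quad(D_k+i)^{-1}\xi_k\to(D+i)^{-1}\xi.
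\end{equation}

Let $Z_k=\{\Jac_k\geq1/2\}$. By the area formula, $F_{k\#}(1_{Z_k}m_k)=w_km$ for some function $w_k$, and $w_k\to1$ in $L^1$ by \eqref{degree-eq}. Define
\[
J_k\varphi=1_{Z_k}(w_k\circ F_k)^{-1/2}\,\beta_k(\varphi\circ F_k).
\]
Then $J_kf=(f\circ F_k)J_k$. The operator $J_k^*J_k$ is multiplication by the indicator function of $\{w_k>0\}$, so it tends strongly to $1$. Also $J_k\varphi\to\varphi$ for continuous $\varphi$, hence for all $\varphi\in\HH$.

Let $(\xi_k)$ be any sequence of unit vectors. Along a subsequence, $\xi_k\wto\xi$, and then $J_k^*\xi_k$ tends weakly to $\xi$ in $\HH$. By \eqref{compact-eq} and the compactness of $(D+i)^{-1}$, both $(D_k+i)^{-1}\xi_k$ and $J_k(D+i)^{-1}J_k^*\xi_k$ converge strongly to $(D+i)^{-1}\xi$. So their difference tends to $0$ in norm. This verifies the last hypothesis of Lemma (\ref{tunnel-lemma}), which proves the theorem.
\end{proof}

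\section{Convergence of spectral triples from distances and volumes}

It remains to derive Hypothesis (\ref{hyp}) from each side of our characterization. The first lemma needs no curvature assumption. It rests on the weak continuity of Jacobians, as in \cite{Reshetnyak}.

\begin{lemma}\label{volume-lemma}
Let $M_k$ and $M$ be oriented, with $\vol(M_k)\to\vol(M)$. Let $\Phi_k:M_k\to M$ be continuous maps of positive degree with $\dis\Phi_k\to0$. Then, along a subsequence, there are uniformly Lipschitz maps $F_k$ homotopic to $\Phi_k$, with $\dis F_k\to0$ and $\int\e_k^2\,dm_k\to0$.
\end{lemma}

\begin{proof}
The maps $\Phi_k$ are onto. For a distance function $v=d(\cdot,q)$, put $v_k=d(\cdot,q_k)$, where $\Phi_k(q_k)=q$. Then $\|v_k-v\circ\Phi_k\|_\infty\leq\dis\Phi_k$. The maps $F_k=\Xi\circ u_k$ are uniformly Lipschitz, and their uniform distance to $\Phi_k$ tends to $0$. So they are homotopic to $\Phi_k$ for large $k$, and $\dis F_k\to0$. Their degrees are bounded. Along a subsequence, the degree is a constant $\ell\geq1$, and $F_{k\#}\vol_k$ converges weakly to a measure $\mu$.

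Let $\varphi$ be smooth, and let $v^1,\ldots,v^n$ be distance functions which are smooth near its support. Then
\begin{equation}\label{jac-eq}
\int_{M_k}(\varphi\circ F_k)\,dv_k^1\wedge\cdots\wedge dv_k^n\to\ell\int_M\varphi\,dv^1\wedge\cdots\wedge dv^n.
\end{equation}
To see this, replace the $v_k^i$ by $v^i\circ F_k$ one at a time and integrate by parts. Each error is at most $C\|v_k^i-v^i\circ F_k\|_\infty$.

Given $y\in M$, choose the $v^i$ so that their differentials at $y$ form a positive orthonormal basis. Let $\omega_k$ be the Jacobian of $(v_k^1,\ldots,v_k^n)$. By Hadamard's inequality, $|\omega_k|\leq1$. So, given $\varepsilon>0$, Equation \eqref{jac-eq} shows that $\mu\geq(1-\varepsilon)\ell\vol$ near $y$. Hence $\mu\geq\ell\vol$ on $M$. The total masses of $\mu$ and $\vol$ agree, so $\ell=1$ and $\mu=\vol$.

Now let $y$ belong to the open set of full measure on which all the $u^a$ are smooth. Write $du^a(y)=\sum_i\gamma_i^a\,dv^i(y)$, so that each $\gamma^a$ is a unit vector. Let $\omega_k^{i,a}$ be the Jacobian obtained from $\omega_k$ by replacing $v_k^i$ with $u_k^a$. We claim that, almost everywhere,
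\begin{align}
\dist(dv_k,SO(n))&\leq C\sqrt{1-\omega_k},\label{had1-eq}\\
\Big|du_k^a-\sum_i\gamma_i^a\,dv_k^i\Big|^2&\leq2\Big(1-\sum_i\gamma_i^a\omega_k^{i,a}\Big)+C\sqrt{1-\omega_k}.\label{had2-eq}
\end{align}
Both are trivial where $\omega_k<1/2$. Elsewhere, the singular values $\varsigma_i$ of $dv_k$ satisfy $\sum\varsigma_i^2\leq n$ and $\prod\varsigma_i=\omega_k$. Thus
\[
\sum_i(\varsigma_i-1)^2\leq\sum_i(\varsigma_i^2-1-2\log\varsigma_i)\leq-2\log\omega_k,
\]
which gives \eqref{had1-eq}. If $(\theta^i)$ is the positive orthonormal basis nearest to $(dv_k^i)$, then $\omega_k^{i,a}=\inner{du_k^a}{\theta^i}+O(\sqrt{1-\omega_k})$. Expanding $|du_k^a-\sum_i\gamma_i^a\theta^i|^2$ and using $|du_k^a|\leq1$ gives \eqref{had2-eq}.

Integrate these inequalities against $\varphi\circ F_k$, where $\varphi\geq0$ is supported in a small ball about $y$. By \eqref{jac-eq}, the equality $\mu=\vol$, and the Cauchy--Schwarz inequality, the upper limits of the right hand sides are $o(1)\int\varphi\,d\vol$ as the ball shrinks. Since $dF_k=d\Xi(u_k)\,du_k$ and $d\Xi\circ du=\mathrm{id}$ at $y$, it follows that
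\[
\limsup_{k\to\infty}\int(\varphi\circ F_k)\,\e_k^2\,d\vol_k\leq o(1)\int\varphi\,d\vol.
\]
Sum over a partition of unity on a compact set of almost full measure. As the $\e_k$ are uniformly bounded and $\mu=\vol$, the rest contributes arbitrarily little.
\end{proof}

\begin{lemma}\label{converse-lemma}
Let $(M_k)$ be a uniformly PI sequence of spin manifolds with $\scal_{M_k}\geq-K$. If $\T(M_k)$ converges to $\T(M)$, then Hypothesis (\ref{hyp}) holds along a subsequence, for some orientation of $M$.
\end{lemma}

\begin{proof}
Take the maps and the subsequence of Lemma (\ref{clifford-lemma}). Choose finitely many smooth spinors $\psi^j$ on $M$ with $\sum_j|\psi^j|^2=1$, and sequences $\psi_k^j\to\psi^j$ with bounded graph norms. Put $\rho_k=(\sum_j|\psi_k^j|^2)^{1/2}$. By \eqref{lich-eq}, these functions are bounded in $H^1$. By Lemmas (\ref{extract-lemma})(2) and (\ref{clifford-lemma}),
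\begin{equation}\label{weighted-eq}
F_{k\#}(\rho_k^2m_k)\to m\ \text{ weakly},\qquad\int\e_k^2\rho_k^2\,dm_k\to0.
\end{equation}
In particular, every ball of $M$ eventually meets $F_k(M_k)$. By Lemma (\ref{rellich-lemma}), we may assume that $F_{k\#}m_k\to\mu$ and $\rho_k\to\rho\in L^2(\mu)$. Then $\rho^2\mu=m$. We may also assume that the numbers $\lambda_k$ in \eqref{degree-eq} converge to some $\lambda$, and then $|\lambda|m\leq C\mu$.

We compute the weak limit of $F_{k\#}(\rho_k^2\Jac_km_k)$ in two ways. By \eqref{weighted-eq}, it is $m$. By \eqref{degree-eq}, and approximation of $\rho_k$ by pullbacks of continuous functions, it is $\lambda\rho^2m$. Hence $\lambda>0$, and $\rho$ takes only the values $0$ and $\lambda^{-1/2}$, $\mu$-almost everywhere.

Let $\vartheta$ be a Lipschitz function equal to $0$ on $[0,1/4]$ and to $1$ on $[3/4,\infty)$. Put $h_k=\vartheta(\sqrt\lambda\,\rho_k)$. The differentials $dh_k$ are bounded in $L^2$, and vanish outside sets whose measures tend to $0$. So $dh_k\to0$ in $L^p$ for every $p<2$. By the theorem of Keith and Zhong \cite{KZ}, a uniformly PI sequence satisfies a $(1,p)$-Poincar\'e inequality for some $p<2$, with uniform constants. The diameters being bounded, the $L^1$ distance from $h_k$ to its mean tends to $0$. So $\rho$ is constant, that is, $\rho=1$. Now \eqref{weighted-eq} gives $\int\e_k^2\,dm_k\to0$.
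\end{proof}

\begin{theorem}\label{main-thm}
Let $(M_k)$ be a uniformly PI sequence of closed connected spin $n$-manifolds whose scalar curvatures are uniformly bounded below. Let $M$ be a closed connected Riemannian $n$-manifold. The following are equivalent.
\begin{enumerate}
\item[(a)] There are spin structures $\sigma_k$ on $M$ such that
\[
\lim_{k\to\infty}\Lam\big(\T(M_k),\T(M,\sigma_k)\big)=0.
\]
\item[(b)] The manifold $M$ is orientable, $\vol(M_k)\to\vol(M)$, and for large $k$ there are continuous maps $M_k\to M$ of nonzero degree whose distortions tend to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many spin structures on $M$, up to isomorphism. So each of the two statements holds if every subsequence has a further subsequence along which it holds. If (b) holds, we may orient $M$ so that the degrees are positive along a subsequence. Lemma (\ref{volume-lemma}) and Theorem (\ref{frame-thm}) then give (a). If (a) holds, we may take $\sigma_k$ constant along a subsequence. Lemma (\ref{converse-lemma}) and the first part of Theorem (\ref{frame-thm}) then give (b).
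\end{proof}

\begin{corollary}\label{c0-cor}
Let $M$ be a closed connected manifold with a fixed spin structure. Let $g_k$ and $g$ be smooth metrics on $M$ such that $g_k\to g$ uniformly and $\scal_{g_k}\geq-K$. Then $\T(M,g_k)$ converges to $\T(M,g)$ for the spectral propinquity.
\end{corollary}

\begin{proof}
We may assume that $K\geq0$. Any sequence of metrics converging uniformly to $g$ is uniformly PI and satisfies (b), with the identity map. If its scalar curvatures are at least $-K$, then its triples approach the finite set $\mathcal Z$ of triples of $(M,g)$ for all spin structures. It remains to single out the given spin structure.

Let $g(t)$ be the Ricci flow of $g$, and let $g_k(t)$ be the Ricci--DeTurck flow of $g_k$ with this background. By \cite[Sections 2 and 3]{Burkhardt}, see also \cite{Simon,Bamler}, these flows exist for large $k$ on a common interval $[0,T]$. They satisfy $\scal_{g_k(t)}\geq-K$ and $\sup_t\|g_k(t)-g(t)\|_\infty\to0$, and $g_k(t)\to g(t)$ smoothly for each $t>0$. Choose $t_k\to0$ slowly enough that $g_k(t_k)\to g$ in $C^1$. By the first paragraph,
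\[
\sup_{0\leq t\leq t_k}\dist\big(\T(M,g_k(t)),\mathcal Z\big)\to0.
\]
By \cite[Theorem 4.2]{L26}, the path $t\mapsto\T(M,g_k(t))$ is continuous, and its value at $t_k$ tends to $\T(M,g)$. A connected set close to the finite set $\mathcal Z$ is close to one of its points. So the value at $t=0$ tends to $\T(M,g)$ as well.
\end{proof}

\begin{remark}\label{dlv-rmk}
The curvature bound cannot be dropped from Theorem (\ref{main-thm}) or Corollary (\ref{c0-cor}). By \cite{DLV}, there is a smooth family of metrics $\gamma_\varepsilon$ on $\R^3/2\pi\mathbb Z^3$, with $\gamma_0$ Euclidean, whose Dirac operators for the trivial spin structure have an eigenvalue $a\varepsilon^2+O(\varepsilon^3)$, with $a\neq0$. Let $g_k$ have the coefficients of $\gamma_{\varepsilon_k}$ evaluated at $kx$, where $k|a|\varepsilon_k^2=1/4$. Then $g_k\to\gamma_0$ uniformly. Since $k^2g_k$ is a Riemannian covering of $\gamma_{\varepsilon_k}$, the Dirac operator of $g_k$ has an eigenvalue tending to $1/4$ or $-1/4$. Neither number is a Dirac eigenvalue of $\gamma_0$, for any spin structure.
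\end{remark}

\begin{corollary}\label{ricci-cor}
Let $M_k$ be closed connected spin $n$-manifolds whose Ricci curvatures are uniformly bounded below. If they converge for the Gromov--Hausdorff distance to a smooth closed Riemannian $n$-manifold $M$, then $M$ has spin structures $\sigma_k$ such that $\Lam(\T(M_k),\T(M,\sigma_k))\to0$.
\end{corollary}

\begin{proof}
The diameters are bounded, so the sequence is uniformly PI by the Bishop--Gromov inequality and \cite{Buser}. The volumes converge by \cite{Colding}. By \cite[Appendix 1]{CC1}, for large $k$ there are homeomorphisms $M_k\to M$ whose distortions tend to $0$. Apply Theorem (\ref{main-thm}).
\end{proof}

We close with the consequences for spectra. They include the spectral action with a Gaussian cutoff.

\begin{corollary}
Suppose that the conditions of Theorem (\ref{main-thm}) hold with a constant sequence $\sigma_k$, as in Corollary (\ref{c0-cor}). Then the eigenvalues of $D_k$ converge to those of $D$, with multiplicity, in each compact interval whose endpoints are outside the spectrum of $D$. Moreover, $\Tr f(D_k)\to\Tr f(D)$ for every continuous function $f$ such that $|f(\lambda)|\leq Ce^{-s\lambda^2}$ for some $s>0$.
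\end{corollary}

\begin{proof}
The first statement is \cite[Theorem 2.2]{L26}. If $\scal_{M_k}\geq-K$, then \eqref{lich-eq} and semigroup domination \cite{HSU} give
\[
\Tr e^{-sD_k^2/2}\leq2^{\lfloor n/2\rfloor}e^{sK/8}\Tr e^{s\Delta_k/2},
\]
where $\Delta_k$ is the nonpositive Laplacian on functions. The right hand side is bounded in $k$, by the heat kernel estimate for uniformly PI manifolds \cite{SC}. So the eigenvalues outside $[-R,R]$ contribute at most $Ce^{-sR^2/2}$ to $\Tr f(D_k)$, and the second statement follows from the first.
\end{proof}

\end{document}
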